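\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\NE}{NE}
\newcommand{\cNE}{\overline{\NE}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
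\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}

\begin{document}

\title[Free rational curves through one point]{Free rational curves through one point and the decomposition theorem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M22, 14J45, 14E30, 14G17.}

\begin{abstract}
Let $X$ be a projective variety over an algebraically closed field of positive characteristic, and let $x$ be a smooth point through which every rational curve is free.
We prove that the maximal rationally chain connected fibration of $X$ is a smooth projective morphism near $x$, with separably rationally connected fibers.
Freeness can be relaxed to a condition which is also necessary.

As an application, we show that, if $X$ is smooth and its rational curves of anticanonical degree at most $\dim X+1$ are free, then $X$ is a smooth family of separably rationally connected Fano varieties over a variety without rational curves.
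Kanemitsu and Watanabe obtained this decomposition when $T_X$ is nef.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Semipositive tangent bundles}
A complex projective manifold with nef tangent bundle has a finite \'etale cover which is a smooth Fano fibration over an abelian variety \cite{DPS94}.
This fibration collapses exactly the rational curves.
On an arbitrary complex projective manifold one can still collapse the rational curves through a very general point.
The result is a generically smooth fibration with rationally connected fibers \cite{Cam92,KMM92}, whose base is not uniruled \cite{GHS03}.

In positive characteristic there is a maximal rationally chain connected (MRCC) fibration \cite[IV.5]{Kol96}, but its general fiber may be singular or nonreduced.
Moreover, a smooth rationally chain connected (RCC) variety need not be separably rationally connected (SRC).
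Kanemitsu and Watanabe showed that nefness of the tangent bundle excludes these phenomena.
From now on the ground field $k$ is algebraically closed of characteristic $p>0$.

\begin{theorem}[{\cite[Theorem~1.7]{KW23}}]\label{thm:KW}
The MRCC fibration of a smooth projective variety $X$ with nef tangent bundle is a smooth contraction $X\to M$.
Its fibers are SRC Fano varieties with nef tangent bundle, and $T_M$ is numerically flat.
\end{theorem}

Later work has studied the two pieces of this decomposition: see \cite{EY23} for $F$-split bases and \cite{TW22} for Fano fourfolds.
The purpose of this paper is to determine how much positivity the decomposition itself requires.
For its local form, the rational curves through a single point suffice, and we find a necessary and sufficient condition on them.
For its global form with Fano fibers, the rational curves of small degree suffice.

\subsection{Rational curves through one point}
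A rational curve $f\colon\bP^1\to X$ is \emph{free} if it lies in the smooth locus $X^{\sm}$ and $f^*T_X$ is nef.
The second condition says that there is no nonzero homomorphism $f^*T_X\to\cO(-1)$.
We allow such homomorphisms, provided that they can be removed by attaching free curves.

\begin{definition}[Stably free curves]\label{def:stably_free}
A rational curve $f\colon\bP^1\to X^{\sm}$ is \emph{stably free} if, for every nonzero homomorphism $\alpha\colon f^*T_X\to\cO(-1)$, there are a point $t\in\bP^1$ and a free rational curve $g$ with $g(0)=f(t)$ and $\alpha_t(g'(0))\neq0$.
\end{definition}

Every free curve is stably free.
Our main result is the following.

\begin{theorem}[Local decomposition theorem]\label{thm:local}
Let $X$ be a projective variety over $k$ and $x\in X$ a smooth point.
The following are equivalent:
\begin{enumerate}
\item every rational curve through $x$ is stably free;
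\item there are an open neighborhood $X^0$ of $x$ and a smooth projective morphism $\varphi\colon X^0\to M^0$ onto a smooth variety, with SRC fibers, such that the fiber through $x$ contains every rational curve of $X$ which meets it.
\end{enumerate}
In this case $M^0$ is not uniruled, and $\varphi$ is the MRCC fibration of $X$.
In particular, all of this holds if every rational curve through $x$ is free.
\end{theorem}

The point $x$ is not assumed to be general, and $X$ may have arbitrary singularities.
If $X$ is RCC, then the fiber through $x$ is the whole of $X$.
Thus \cite[Theorem~1.3]{KW23} can be strengthened as follows.

\begin{corollary}[RCC $\Longrightarrow$ SRC]\label{cor:SRC}
Let $X$ be an RCC projective variety over $k$.
If all rational curves through some smooth point of $X$ are free, then $X$ is smooth and SRC.
\end{corollary}

This applies, for example, when $T_X$ is generated by global sections at one smooth point.
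Other criteria for a smooth variety with free curves to be SRC are due to Tian \cite{Tia15} and Starr--Tian \cite{ST19}.
They assume that free curves span $N_1(X)$, together with semistability of $T_X$ (for $X$ Fano) or the vanishing of $H^0(\Omega^i_X)$ for $i>0$.
It is not enough to assume that two general points lie on a free curve \cite[Example~16]{Tia15}.

\subsection{Contractions of extremal faces}
We prove Theorem~\ref{thm:local} more generally for the rational curves on which a given nef divisor has degree zero (Theorem~\ref{thm:H}).
This produces contractions with no hypothesis on the curves that are not contracted.

\begin{theorem}[Smooth contractions]\label{thm:contraction}
Let $X$ be a smooth projective variety over $k$, and let $\sM_1,\dots,\sM_l$ be unsplit families of rational curves, all of whose members are free.
Then their classes span a simplicial extremal face of $\cNE(X)$.
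The contraction of this face exists, it is smooth, and its fibers are SRC Fano varieties.
\end{theorem}

In particular, a $K_X$-negative extremal ray has a smooth contraction as soon as its rational curves of minimal degree are free.
For nef $T_X$ this is \cite[Theorem~1.5]{KW23}.
For the corresponding arguments over $\bC$, see \cite{SW04} and \cite[Theorem~2.2]{Kan22}.

\subsection{Decomposition theorem}
Call a rational curve \emph{indecomposable} if its numerical class is not a sum of the classes of two or more rational curves.
By bend and break, such a curve has anticanonical degree at most $\dim X+1$ \cite[Theorem~4]{Mor79}.

\begin{theorem}[Global decomposition theorem]\label{thm:global}
Let $X$ be a smooth projective variety over $k$.
\begin{enumerate}
\item All rational curves on $X$ are stably free if and only if there is a smooth contraction $\varphi\colon X\to M$ with SRC fibers such that $M$ contains no rational curve.
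\item If every indecomposable rational curve on $X$ is free, then such a contraction exists and its fibers are Fano varieties.
Moreover $\NE(X/M)$ is simplicial, and each of its faces has a smooth contraction with SRC Fano fibers.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:KW} is a special case (Remark~\ref{rem:nef}).
Part (2) also covers all \emph{convex} varieties, that is, those on which every rational curve is free.
Its hypothesis is weaker than nefness of $T_X$ even for Fano varieties.
An example is the reduction modulo a large prime of the projectivized Ottaviani bundle, which has two $\bP^2$-bundle structures \cite{Kan19}.

The extra conclusions of Theorem~\ref{thm:global} do not follow from freeness at one point.
A smooth projective toric variety need not be Fano.
For the blow-up of $\bP^1\times E$ at a point, with $E$ an elliptic curve, the MRCC fibration has a singular fiber.

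\subsection{Questions}
Over $\bC$, Jiang and Li have announced that convex rationally connected manifolds are homogeneous \cite{JL}; this contains the Campana--Peternell conjecture.
We do not prove homogeneity of the fibers.
Theorem~\ref{thm:global} reduces the following question to Fano varieties.

\begin{question}
Is every convex RCC smooth projective variety over $k$ homogeneous?
\end{question}

\subsection{Outline of the paper}
Section~\ref{sect:preliminaries} recalls the smoothing of combs, and shows that triviality of a vector bundle on an SRC variety can be tested on the rational curves through one point.

Section~\ref{sect:classes} studies the set of points that can be reached from a given point along free curves.
We construct on it the foliation and the purely inseparable covers of Shen \cite{She10}.

Section~\ref{sect:absorption} contains the main new step.
Suppose that a free curve through $x$ meets a rational curve through $z$.
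We show that a single rational curve joins $x$ to $z$.
The usual smoothing argument replaces $x$ by a nearby point, which would lose our hypothesis.
We keep $x$ fixed by combining Shen's covers over a function field with N\'eron's smoothening process.

In Section~\ref{sect:SRC} we prove Theorem~\ref{thm:local}.
The final contradiction, obtained from a nowhere vanishing vector field on an SRC cover, is the idea of Kanemitsu and Watanabe.
Theorems~\ref{thm:contraction} and~\ref{thm:global} are proved in Sections~\ref{sect:contractions} and~\ref{sect:decomposition}.

\subsection*{Conventions}
Our terminology is that of \cite{Kol96}.
\begin{itemize}
\item Varieties are integral, and points are closed unless stated otherwise.
\item A \emph{rational curve} is a nonconstant morphism $g\colon\bP^1\to X$, or its image. We write $g'(0)$ for its derivative at $0$. It is \emph{very free} if it lies in $X^{\sm}$ and $g^*T_X$ is ample.
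\item A smooth projective variety is SRC if it is a point or contains a very free curve.
\item For a Cartier divisor $H$, an \emph{$H$-curve} is a rational curve of $H$-degree zero. Pullbacks of $H$ are also denoted by $H$.
\item A vector bundle $\sE$ is \emph{trivial on $g$} if $g^*\sE$ is trivial. This is an open condition on $g$. On $\bP^1$, a nef bundle of degree zero is trivial, and so is an extension of trivial bundles.
\item For a free curve $g$, we denote by $\Pos(g)\subset g^*T_X$ the sum of the summands of positive degree.
\item A \emph{contraction} is a projective morphism $\varphi\colon X\to Y$ with $\varphi_*\cO_X=\cO_Y$. An \emph{unsplit family} is a proper irreducible component of $\mathrm{RatCurves}^n(X)$.
\end{itemize}

\section{Preliminaries}\label{sect:preliminaries}

\subsection{Rational curves}
Free curves form a smooth open subscheme of $\Hom(\bP^1,X)$, with tangent space $H^0(g^*T_X)$ at $g$.
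On it, the evaluation map $\ev_w\colon g\mapsto g(w)$ is smooth for every $w\in\bP^1$.
A tree of free curves and constant components can be smoothed to a free curve, keeping the image of one marked smooth point fixed.
See \cite[II.1.7, II.3.5, II.7.6]{Kol96}.

\begin{lemma}[{\cite[II.2, IV.3.5, IV.3.13.3]{Kol96}}]\label{lem:limits}
Let $W$ be a projective variety and $y\in W$.
Suppose that an irreducible family of connected $1$-cycles with rational components, all passing through $y$, covers a dense subset of $W$.
Then every point of $W$ lies on a limit of these cycles, which contains $y$, is connected and has rational components.
The class of every curve in $W$ is a linear combination of classes of components of such limits.
\end{lemma}

If $H$ is nef, the components of a limit of $H$-curves are $H$-curves.
In particular, the property that any two points are joined by a chain of $H$-curves passes to flat limits of subvarieties of a projective variety.

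\begin{theorem}[SRC varieties]\label{thm:known}
Let $F$ be a smooth projective SRC variety of positive dimension.
\begin{enumerate}
\item Any two points of $F$ lie on a very free curve \cite[IV.3.9]{Kol96}.
\item A vector bundle on $F$ which is trivial on every rational curve is trivial \cite{BdS13}, and $H^1(F,\cO_F)=0$ \cite{Gou14}.
\item Every vector field $\xi$ on $F$ with $\xi^p=\xi$ or $\xi^p=0$ has a zero \cite[Section~3.3]{KW23}.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{dJS03}}]\label{thm:dJS}
A smooth projective variety over $k(t)$ which is geometrically SRC has a rational point.
\end{theorem}

\subsection{Combs}
We use the comb construction of \cite{KMM92,GHS03} in the following form.
Let $V$ be a quasi-projective variety with a smooth morphism to $\Gamma=\bP^1$ and a section $\sigma$.
Put $N=\sigma^*T_{V/\Gamma}$.
A \emph{tooth over $t\in\Gamma$} is a free or constant morphism $g\colon\bP^1\to V_t$ with $g(0)=\sigma(t)$.

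\begin{lemma}[Smoothing combs]\label{lem:comb}
Let $S\subset\Gamma$ be a nonempty finite set, and choose a tooth $g_t$ over each $t\in S$.
Let $\sT$ be a set of teeth such that, for every nonzero $\alpha\colon N\to\omega_\Gamma(S)$, there are teeth $g\in\sT$ over infinitely many points with $\alpha(g'(0))\ne0$.

Then there are a smooth pointed variety $(B,b)$, a family $\sC\to B$ of nodal curves of genus zero, a morphism $\sC\to V$, and sections $z_t$ of $\sC\to B$ for $t\in S$, lying in its smooth locus and mapped to $g_t(\infty)$, such that:
\begin{enumerate}
\item $\sC_b$ is a comb with handle $\sigma$. Its teeth are the $g_t$, with $z_t(b)$ the point $\infty$ of $g_t$, together with members of $\sT$ and constant teeth.
\item Every smooth member is a section $\sigma'$ with $\sigma'(t)=g_t(\infty)$ for $t\in S$. The general member is smooth and satisfies $H^1(\sigma'^*T_{V/\Gamma}(-S))=0$.
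\item The singular members form a divisor in $B$. The general member of each of its components through $b$ is the union of a section and a deformation of one tooth.
\end{enumerate}
\end{lemma}

\begin{proof}
Add the constant teeth to $\sT$.
Replace $V$ by $V\times\bP^1$, $\sigma$ by $(\sigma,0)$ and every tooth $g$ by $(g,\id)$.
The hypothesis persists: a homomorphism $(\alpha,\lambda)\colon N\oplus\cO\to\omega_\Gamma(S)$ with $\lambda\neq0$ is detected by the formerly constant teeth.
So we may assume that the $g_t$ and the members of $\sT$ are closed immersions.

For a finite set $A$ of such teeth over distinct points, let $N_A\supset N$ be the sheaf obtained by allowing a simple pole at each attaching point, in the direction of the tooth.
By Serre duality, $H^1(N_A(-S))$ is dual to the space of those $\alpha\colon N\to\omega_\Gamma(S)$ which kill all these directions.
Hence there are $A_1,A_2,A_3\subset\sT$, lying over disjoint subsets of $\Gamma\setminus S$, with $H^1(N_{A_j}(-S))=0$.
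Let $A$ be their union together with the $g_t$.
Let $C\subset V$ be the resulting comb, $\sN$ its normal bundle, and $Z=\sum_{t\in S}g_t(\infty)$.

By \cite[Lemma~2.6]{GHS03}, $\sN|_\sigma=N_A$, and $\sN|_g$ contains the nef bundle $N_{g/V}$ with colength one for each tooth $g$.
At each node, both $N_A/N$ and $\sN|_g/N_{g/V}$ are the space of first order smoothings of the node.
Choose one or two nodes, and let $\sN'\subset\sN$ be the kernel of the map to their smoothing spaces.
Some $A_j$ involves none of the chosen nodes.
Filter $\sN'(-Z)$ by the sections vanishing on $\sigma\cup\bigcup g_t$ and by those vanishing on $\bigcup g_t$.
The graded pieces are sums of the following sheaves:
\begin{itemize}
\item $\sN|_g(-1)$, for $g\in A_1\cup A_2\cup A_3$;
\item a sheaf on $\sigma$ containing $N_{A_j}(-S)$ with torsion cokernel;
\item for $t\in S$, a sheaf on $g_t$ containing $N_{g_t/V}(-1)$ with torsion cokernel.
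\end{itemize}
Therefore $H^1(\sN'(-Z))=0$, and also $H^1(\sN(-Z))=0$.

It follows that the Hilbert scheme of curves through $Z$ is smooth at $b=[C]$.
It also follows that the loci where the individual nodes persist are, \'etale locally at $b$, smooth and pairwise transversal divisors.
Take for $B$ a neighborhood of $b$.
The members have degree one over $\Gamma$, so the smooth ones are sections and (3) holds.
The vanishing in (2) follows by semicontinuity.
\end{proof}

\begin{remark}\label{rem:derivative}
On the smooth scheme of free curves with $g(0)=y$, the map $g\mapsto g'(0)$ has a differential with image $\Pos(g)_0$.
Hence the span of the derivatives of the curves in any neighborhood of $g$ contains $\Pos(g)_0$.
If $g$ is very free, this span is the whole tangent space.
\end{remark}

\subsection{A triviality criterion}

\begin{proposition}[Triviality at one point]\label{prop:trivial}
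Let $F$ be a smooth projective SRC variety and $x\in F$.
A vector bundle $\sE$ on $F$ which is trivial on every rational curve through $x$ is trivial.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:known}(2), it suffices to show that $\sE$ is trivial on an arbitrary rational curve $f$.
Take $V=\Gamma\times F$, $\sigma$ the graph of $f$, and $S=\{0,\infty\}$.
Choose teeth $g_0$, $g_\infty$ ending at $x$, and let $\sT$ consist of the very free teeth on which $\sE$ is trivial.
There are such teeth over every point, because very free curves join $x$ to every point of $F$.
By Remark~\ref{rem:derivative}, Lemma~\ref{lem:comb} applies.

The bundle $\sE$ is trivial on the teeth and on the smooth members of $\sC$.
Thus $\deg f^*\sE=0$, and $\sE(-z_0)$ has Euler characteristic zero on every member.
Consequently
\[
\Theta=\{c\in B\mid H^0(\sC_c,\sE(-z_0))\neq0\}
\]
is locally the zero set of one determinant.
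It contains no smooth member.

Consider a general member of a divisor as in Lemma~\ref{lem:comb}(3).
Its vertical component lies over a single point of $\Gamma$, so its horizontal component contains $z_0$ or $z_\infty$ and passes through $x$.
Hence $\sE$ is trivial on both components, and this member is not in $\Theta$.
So no divisor through $b$ is contained in $\Theta$, which forces $b\notin\Theta$.
Since $\sE$ is trivial on the teeth, this means that $H^0(\bP^1,f^*\sE(-1))=0$.
A bundle of degree zero on $\bP^1$ with this property is trivial.
\end{proof}

\section{Chains of free curves}\label{sect:classes}
In this section we describe the equivalence classes generated by free curves.
The results will be used over $k$ and over the algebraic closure of $k(t)$.
Our standing assumption is that
\begin{itemize}
\item $X$ is a quasi-projective variety and $H$ is a Cartier divisor on $X$.
\end{itemize}

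\subsection{Free classes}
A subset of $X$ is \emph{saturated} if it contains every free $H$-curve which meets it.
The \emph{free class} $\Phi(y)$ of $y\in X^{\sm}$ is the smallest saturated subset containing $y$.

A \emph{family of chains from $y$} is a smooth variety $Z$ with families of free $H$-curves $a_1,\dots,a_m\colon\bP^1\times Z\to X$ such that $a_1(0,z)=y$ and $a_{j+1}(0,z)=a_j(\infty,z)$.
Its \emph{end map} is $\epsilon=a_m(\infty,\cdot)$.
We allow $m=0$, with $\epsilon$ the constant map to $y$.
The smoothness argument below follows \cite[Lemma~4.12]{SW04}.

\begin{lemma}[Smoothness of free classes]\label{lem:class}
The free class $\Phi=\Phi(y)$ is a smooth irreducible locally closed subvariety of $X^{\sm}$, and its closure in $X$ is saturated.
It is dominated by the end map of a family of chains from $y$.
Every free $H$-curve of $X$ meeting $\Phi$ is free in $\Phi$, and $N_{\Phi/X}$ is trivial on it.
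\end{lemma}

\begin{proof}
Choose a family of chains from $y$ for which $W=\overline{\epsilon(Z)}$ has maximal dimension.
Let $T$ be the scheme of free $H$-curves.
Every component $Z'$ of $Z\times_{X,\ev_0}T$ dominates $Z$ and is again a family of chains.
It is stable under the reparametrizations of the last curve which fix $0$.
So the closure of its end points contains all the last curves, and hence contains $W$.
By maximality it equals $W$.
Thus every free $H$-curve starting in $\epsilon(Z)$ lies in $W$.
Since $\ev_0$ is open, these curves are dense in $\ev_0^{-1}(W)$, and $W$ is saturated.

The reduced scheme $T_W=\ev_w^{-1}(W)$ is therefore independent of $w$, and all the maps $\ev_w\colon T_W\to W$ are smooth.
It follows that $W^{\sm}$ is saturated, and that the saturation of an open subset of $W$ is open.
Now $\Phi\subset W$ contains a dense open subset of $W^{\sm}$, and is the saturation of that subset.
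Hence $\Phi$ is open in $W^{\sm}$.

Let $g\in T$ meet $\Phi$, and let $\Lambda\subset H^0(g^*T_X)$ be the tangent space of $T_W$ at $g$.
For each $w$, it consists of the sections whose value at $w$ is tangent to $\Phi$.
Thus $\Lambda$ generates $g^*T_\Phi$, and $(H^0(g^*T_X)/\Lambda)\otimes\cO\to g^*N_{\Phi/X}$ is an isomorphism.
\end{proof}

\subsection{Foliations and purely inseparable covers}
Let $\Phi$ be a smooth quasi-projective variety of dimension $n>0$ which is a single free class for its own free $H$-curves.
By Lemma~\ref{lem:class}, every free class of positive dimension has this property.
The next two propositions are versions of results of Shen \cite{She10}.
We include proofs, since we need them at every point of a variety which may not be proper.

\begin{proposition}[Shen's foliation]\label{prop:foliation}
There is a subbundle $\sD\subset T_\Phi$ whose fiber at each $y$ is spanned by the vectors $g'(0)$, where $g$ runs over the free $H$-curves with $g(0)=y$.
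It is closed under brackets and $p$-th powers.
The quotient $\sQ=T_\Phi/\sD$ is trivial on every free $H$-curve.
Through every point there is a free $H$-curve $g$ with $\Pos(g)=g^*\sD$.
\end{proposition}

\begin{proof}
For a free curve $g$, evaluation at $0$ identifies $H^0(g^*\Omega_\Phi)$ with the annihilator of $\Pos(g)_0$.
Let $g_1,g_2$ be free $H$-curves with $g_1(0)=g_2(0)$, and join them by a constant component.
Smooth this tree to a free $H$-curve $h$ through any prescribed point of its image.
Semicontinuity of $h^0$ for the pullback of $\Omega_\Phi$ gives
\begin{equation}\label{eq:pos}
\rank\Pos(h)\geq\dim\bigl(\Pos(g_1)_0+\Pos(g_2)_0\bigr).
\end{equation}
So the largest rank of $\Pos(g)$ for $g$ through $y$ is constant along free $H$-curves, and hence is a number $r$ independent of $y$.
Call $g$ \emph{maximal} if $\rank\Pos(g)=r$.
By \eqref{eq:pos}, if $g_1$ is maximal, then $\Pos(g_2)_0\subset\Pos(g_1)_0$.
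We always have $g'(0)\in\Pos(g)_0$.
Together with Remark~\ref{rem:derivative}, this shows that $\Pos(g_1)_0$ is the span $\sD_y$ in the statement, for $y=g_1(0)$.

Maximal curves form an open subscheme $T^{\max}$ of the scheme of free curves, and $\ev_0\colon T^{\max}\to\Phi$ is smooth and surjective.
By cohomology and base change, the spaces $\Pos(g)_0$ form a subbundle of $\ev_0^*T_\Phi$.
Its two pullbacks to the reduced scheme $T^{\max}\times_\Phi T^{\max}$ agree at every point.
Hence it descends to a subbundle $\sD$.

The bundle $\sQ$ is trivial on maximal curves.
Given any free $H$-curve $g_2$, take $g_1$ maximal in the construction above.
Then $h$ is maximal, so $\deg g_2^*\sQ=0$.
As $g_2^*\sQ$ is nef, it is trivial.

Finally, let $T_y\subset T^{\max}$ be a fiber of $\ev_0$.
The differential of $\ev_\infty\colon T_y\to\Phi$ has image $\ev_\infty^*\sD$.
So local sections $\xi,\eta$ of $\sD$ are $\ev_\infty$-related to local vector fields on $T_y$.
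Then so are $[\xi,\eta]$ and $\xi^p$, which therefore lie in $\sD$ along $\ev_\infty(T_y)$.
These images cover $\Phi$ as $y$ varies.
\end{proof}

Define $\pi\colon\Phi_1\to\Phi$ by adjoining the $p$-th roots of the functions killed by $\sD$.
Up to a Frobenius twist, $\Phi_1$ is the quotient $\Phi/\sD$.
Locally there are coordinates $x_1,\dots,x_n$ such that $\sD$ is spanned by $\partial_1,\dots,\partial_r$ \cite{Eke87}, and $\Phi_1$ is obtained by adjoining $x_{r+1}^{1/p},\dots,x_n^{1/p}$.
Thus $\Phi_1$ is smooth, and $\pi$ is finite, flat and purely inseparable of degree $p^{n-r}$.
The kernel $\sK$ of $d\pi$ is closed under brackets and $p$-th powers, and
\begin{equation}\label{eq:K}
0\to\sK\to T_{\Phi_1}\to\pi^*\sD\to0,\qquad \mathrm{Fr}^*\sK\simeq\pi^*\sQ,
\end{equation}
where $\mathrm{Fr}$ is the absolute Frobenius of $\Phi_1$.
A morphism from a smooth variety to $\Phi$ whose differential takes values in $\sD$ lifts uniquely to $\Phi_1$, because a function with zero differential is a $p$-th power.

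\begin{proposition}[Shen's covers]\label{prop:tower}
Every free $H$-curve of $\Phi$ lifts to a free $H$-curve of $\Phi_1$.
Hence the construction can be iterated, giving covers $\Phi_{i+1}\to\Phi_i$ with $\Phi_0=\Phi$, and bundles $\sD_i$, $\sQ_i$ and (for $i>0$) $\sK_i$ on $\Phi_i$.
The following hold:
\begin{enumerate}
\item $\sK_i\to\sQ_i$ is surjective for $i>0$;
\item the direct image of $\cO_{\Phi_i}$ on $\Phi$ is trivial on every free $H$-curve;
\item for some $m$, a very free $H$-curve passes through every point of $\Phi_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
A free $H$-curve $g$ is tangent to $\sD$, so it has a lift $g_1$.
Since $g^*T_\Phi$ is nef and $g^*\sQ$ is trivial, $g^*\sD$ is nef.
By \eqref{eq:K}, $g_1^*\sK$ is trivial and $g_1$ is free.

(1) We have $d\pi(g_1'(0))=g'(0)$, so $\sD_1\to\pi^*\sD$ is surjective.
This means that $\sK_1+\sD_1=T_{\Phi_1}$. The same applies at every step.

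(2) Filter $\pi^*\pi_*\cO_{\Phi_1}$ by the powers of the ideal of the diagonal in $\Phi_1\times_\Phi\Phi_1$.
The graded pieces are the truncated symmetric powers of $\sK^\vee$, which are trivial on $g_1$.
So $g^*\pi_*\cO_{\Phi_1}$ is trivial.
Equivalently, $\bP^1\times_\Phi\Phi_1\simeq\bP^1\times A$ for a finite local scheme $A$.
By induction on $i$, the direct image of $\cO_{\Phi_i}$ on $\Phi_1$ pulls back to a vector bundle on $\bP^1\times A$ which is trivial on the reduced curve $g_1$.
Its direct image on $\bP^1$ is an iterated extension of trivial bundles, hence trivial.

(3) Take a family of chains $(Z,a_1,\dots,a_s)$ from a point, with dominant end map.
On $\bP^1\times\{z\}$, the homomorphism $a_j^*\sQ^\vee\to\Omega_{\bP^1\times Z}$ maps a trivial bundle to $\cO(-2)\oplus\cO^{\dim Z}$.
So it vanishes if its second component vanishes at $0$.
By induction on $j$, the differentials of all the $a_j$ take values in $\sD$.
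The family therefore lifts to a family of chains on $\Phi_1$, and in turn on every $\Phi_i$.
The fields $k(\Phi_i)$ then lie in the algebraic closure of $k(\Phi)$ in $k(Z)$, which is finite over $k(\Phi)$.
Hence $\Phi_{m+1}\to\Phi_m$ has degree one for some $m$, that is, $\sD_m=T_{\Phi_m}$.
We conclude by Proposition~\ref{prop:foliation}.
\end{proof}

\subsection{Stably free curves}
An $H$-curve is \emph{stably $H$-free} if it satisfies Definition~\ref{def:stably_free} with $g$ required to be a free $H$-curve.
On a variety $\Phi$ as in Proposition~\ref{prop:foliation}, this just says that $\sQ$ is nef on the curve.

\begin{lemma}\label{lem:stably_free}
A stably $H$-free curve $f$ on $X$ lies in a single free class $\Phi$.
If a vector bundle $\sE$ on $\Phi$ is trivial on all free $H$-curves of $X$ contained in $\Phi$, then $\deg f^*\sE=0$.
\end{lemma}

\begin{proof}
Let $y=f(t)$.
Apply Lemma~\ref{lem:comb} to the graph of $f$ in $\Gamma\times X^{\sm}$, with $S=\{t\}$, with $g_t$ constant, and with the free $H$-curves as teeth.
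Its hypothesis holds because $\omega_\Gamma(S)\simeq\cO(-1)$.
The general member of $\sC$ is a free $H$-curve through $y$, so $\sC$ maps into $\overline{\Phi(y)}$.

This closure is saturated, so it contains $\overline{\Phi(z)}$ for every point $z$ of $f$.
By symmetry the two closures coincide.
Both classes are open and dense in it, so $\Phi(y)=\Phi(z)$.
The whole comb now lies in $\Phi$, and after shrinking $B$ so does $\sC$.
The degree of $\sE$ is zero on the general member and on the teeth, hence on $f$.
\end{proof}

\section{Absorption of free curves}\label{sect:absorption}
The goal of this section is the following statement.
It is related to the approximation of $R$-equivalent points on rationally connected varieties in characteristic zero \cite{RS09}.
Here $X$ need not be smooth or rationally connected.

\begin{proposition}[Absorption]\label{prop:absorption}
Let $X$ be a projective variety and $H$ a Cartier divisor.
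Let $f$ be an $H$-curve and $g$ a free $H$-curve with $g(0)=f(0)$.
Then there is a morphism $h\colon\bP^1\to X$ of $H$-degree zero with $h(0)=g(\infty)$ and $h(\infty)=f(\infty)$.
\end{proposition}

We will construct a variety over $\Gamma=\bP^1$ to which Lemma~\ref{lem:comb} applies.
For this we need N\'eron's smoothening process \cite[Section~3.3]{BLR90}, with centers chosen so that a given family of curves survives.

\begin{lemma}[Smoothening along a family]\label{lem:Neron}
Let $V$ be a projective variety over $\Gamma$ with a section $\sigma$, and assume that $V\to\Gamma$ is smooth at the generic point of $\sigma$.
Let $P$ be a $\Gamma$-scheme of finite type, and $u\colon\bP^1\times P\to V$ a $\Gamma$-morphism such that $u_w=u(w,\cdot)$ is smooth for every $w$.

Then there is a composite $V^\sharp\to V$ of blow-ups with centers in closed fibers such that $V^\sharp\to\Gamma$ is smooth along the lift of $\sigma$.
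Moreover, with $P^\sharp=P\times_{u_0,V}V^\sharp$, the morphism $u$ lifts to $u^\sharp\colon\bP^1\times P^\sharp\to V^\sharp$, where $u^\sharp_0$ is the projection and every $u^\sharp_w$ is smooth.
\end{lemma}

\begin{proof}
Put $d=\dim V-1$.
For $c\in\Gamma$, let $\delta_c$ be the order at $c$ of the pullback by $\sigma$ of the $d$-th Fitting ideal of $\Omega_{V/\Gamma}$.
It is finite, and it vanishes exactly when $V\to\Gamma$ is smooth at $\sigma(c)$.
It suffices to lower a positive $\delta_c$ by one blow-up in $V_c$ to which $u$ lifts.

Let $O\subset V_c$ be the set of points joined to $\sigma(c)$ by chains of the curves $u(\cdot,\tau)$, $\tau\in P$.
Let $C$ be its reduced closure.
Since $u$ is smooth, the preimage of $C$ is the reduced closure of the preimage of $O$.
Thus $u^{-1}(C)=\bP^1\times u_0^{-1}(C)$.
Blowing up commutes with flat base change, so $u$ lifts as required to the blow-up $V^\sharp$ of $C$.

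The maps $u_w$ are smooth, with relative dimension at $\tau$ independent of $w$.
Hence $\dim T_vV$ is constant for $v\in O$, and smoothness of $C$ at $v$ is independent of $v\in O$.
As $O$ is dense in $C$, we find that $C$ is smooth at $\sigma(c)$.

Embed a neighborhood of $\sigma(c)$, over $\Gamma$, in a smooth variety $A$ with the same tangent space at that point.
Because of the section, we may assume that $A\to\Gamma$ is smooth, and also that $C$ is smooth.
Let $I\subset J$ be the ideals of $V$ and $C$ in $A$.
For $v\in O\cap A$ we have $T_vV=T_vA$, so $I\subset\mathfrak m_v^2$.
The image of $I$ in the vector bundle $J/J^2$ thus vanishes at a dense set of points.
Therefore $I\subset J^2$.

Choose coordinates $t,y_i,z_j$ on $A$ with $J=(t,z_j)$, where $t$ is a parameter of $\Gamma$ at $c$.
The section lifts to the chart $z_j=tz_j'$ of the blow-up of $A$.
In this chart the ideal of $V^\sharp$ contains $t^{-2}a$ for each $a\in I$, and
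\[
\frac{\partial(t^{-2}a)}{\partial y_i}=t^{-2}\frac{\partial a}{\partial y_i},
\qquad
\frac{\partial(t^{-2}a)}{\partial z'_j}=t^{-1}\frac{\partial a}{\partial z_j}.
\]
Now $\delta_c$ is the least order along $\sigma$ of a relative Jacobian minor whose size is the codimension of $V$ in $A$.
This codimension is positive since $\delta_c>0$.
The formulas show that $\delta_c$ drops.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:absorption}]
Regard $f$ as a morphism from $\Gamma$, with generic point $\eta$ and function field $K=k(t)$.
Let $T$ be the component of the scheme of free curves which contains $g$.
The open set $\ev_0(T)\subset X^{\sm}$ contains $f(0)$, and hence $f(\eta)$.

\emph{Step 1: the model.}
Let $\Phi\subset X_{\overline K}$ be the free class of $f(\eta)$.
It has positive dimension.
Let $\pi\colon\Phi'=\Phi_m\to\Phi$ be the cover in Proposition~\ref{prop:tower}(3).
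The class $\Phi$, the successive foliations and the unique point of $\Phi'$ over $f(\eta)$ are Galois invariant.
So they are defined over the perfect closure of $K$, and hence over some $k(t^{1/q})$ with $q$ a power of $p$.
Composing $f$ with $t\mapsto t^q$ does not change $f(0)$ or $f(\infty)$.
We may therefore assume that all these objects are defined over $K$.

Let $V$ be the normalization, in the function field of $\Phi'$, of the closure of $\Phi$ in $\Gamma\times X$.
It is finite over $\Gamma\times X$, and $\Phi'$ is open in its generic fiber over $\Gamma$.
The point over $f(\eta)$ extends to a section $\sigma$ which lifts $f$.
By spreading out, for all but finitely many $t$ a very free $H$-curve of $V_t$ passes through $\sigma(t)$.

\emph{Step 2: lifting the family $T$.}
Put $P=T\times_{\ev_0,X}V$.
We claim that there is an isomorphism
\begin{equation}\label{eq:product}
\bP^1\times P\simeq(\bP^1\times T)\times_XV
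\end{equation}
over $\bP^1\times T\times\Gamma$ which is the identity over $0\in\bP^1$.

Since $\Phi$ is smooth and saturated, its preimage in $\bP^1\times T_K$ is $\bP^1\times T_\Phi$, where $T_\Phi=\ev_0^{-1}(\Phi)$.
By Lemma~\ref{lem:class} and Proposition~\ref{prop:tower}(2), the pullback of $\pi_*\cO_{\Phi'}$ to $\bP^1\times T_\Phi$ is trivial on the geometric fibers over $T_\Phi$.
So this sheaf of algebras is the pullback of its direct image on $T_\Phi$.
This gives \eqref{eq:product} with $\Phi'$ in place of $V$.

Both sides of \eqref{eq:product} are smooth over $V$.
Hence they are normal, and the preimages of $\Phi'$ contain all their generic points.
Both sides are also finite over $\bP^1\times T\times\Gamma$.
The claim follows from the uniqueness of normalization.

\emph{Step 3: smoothing.}
Projecting \eqref{eq:product} to $V$ gives a $\Gamma$-morphism $u\colon\bP^1\times P\to V$.
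Each $u_w$ is a base change of $\ev_w$, so it is smooth.
By Lemma~\ref{lem:Neron}, we may replace $V$ by a blow-up and assume that $V\to\Gamma$ is smooth along $\sigma$.

The point $\tau=(g,\sigma(0))\in P$ gives a lift $\tilde g=u(\cdot,\tau)\colon\bP^1\to V_0$ of $g$ with $\tilde g(0)=\sigma(0)$.
Since every $u_w$ is smooth, $P\to\Gamma$ is smooth at $\tau$, and $V\to\Gamma$ is smooth along $\tilde g$.
For the same reason, the tangent space of $P_0$ at $\tau$ generates $\tilde g^*T_{V_0}$.
So $\tilde g$ is a tooth.

Apply Lemma~\ref{lem:comb} to the smooth locus of $V\to\Gamma$, with $S=\{0,\infty\}$, $g_0=\tilde g$ and $g_\infty$ constant.
For $\sT$ take the very free teeth of $H$-degree zero; the hypothesis holds by Step~1 and Remark~\ref{rem:derivative}.
The image in $X$ of a smooth member is the required morphism $h$.
\end{proof}

\section{Separable rational connectedness}\label{sect:SRC}
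We now prove Theorem~\ref{thm:local}, in the following more general form.

\begin{theorem}[Fibration defined by a nef divisor]\label{thm:H}
Let $X$ be a projective variety, $H$ a nef Cartier divisor and $x\in X^{\sm}$.
Assume that every $H$-curve through $x$ is stably $H$-free, and put $F=\Phi(x)$.
\begin{enumerate}
\item $F$ is smooth and projective, $H|_F\equiv0$, and $F$ contains every $H$-curve which meets it.
\item $F$ is SRC and its normal bundle is trivial.
\item $F$ is a fiber of a smooth projective morphism $X^0\to M^0$ with SRC fibers, where $X^0\subset X$ is open and $M^0$ is smooth.
\item If $X$ is smooth and all $H$-curves are stably $H$-free, then the free classes are the fibers of a smooth contraction of $X$ onto a smooth projective variety.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{lem:stably_free}, every $H$-curve through $x$ lies in $F$.
Let $z\notin F$.
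By Proposition~\ref{prop:absorption}, the set of points of $F$ which lie on an $H$-curve through $z$ is saturated.
It does not contain $x$, and $F$ is a single free class, so this set is empty.
Thus $F$ contains every $H$-curve which meets it.

By Lemmas~\ref{lem:class} and~\ref{lem:limits}, every point of $\overline F$ is joined to $x$ by a chain of $H$-curves, and $H$ is numerically trivial on $\overline F$.
So $F=\overline F$. It is smooth by Lemma~\ref{lem:class}.

(2) We may assume that $\dim F>0$.
Put $N=N_{F/X}$, and let $f$ be a rational curve in $F$ through $x$.
By (1) it is an $H$-curve, so it is stably $H$-free in $X$.
All free $H$-curves meeting $f$ lie in $F$.
Hence there is no nonzero homomorphism $f^*N\to\cO(-1)$, and $f^*N$ is nef.
It has degree zero by Lemmas~\ref{lem:class} and~\ref{lem:stably_free}.
So $f^*N$ is trivial.

Let $F_i$ be the covers of $F$ given by Proposition~\ref{prop:tower}, and $x_i\in F_i$ the point over $x$.
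They are smooth and projective, and all their rational curves are $H$-curves.
We claim that $\sQ_i$ and $\sK_{i+1}$ are trivial on every rational curve through $x_i$ and $x_{i+1}$, respectively.

First, $\sQ_0$ is nef on each $f$ as above.
Indeed, a homomorphism $f^*T_F\to\cO(-1)$ which kills $f^*\sD_0$ extends to $f^*T_X$, because $f^*N$ is trivial.
The free $H$-curves of $X$ meeting $F$ are free in $F$, so the extension kills their derivatives.
By stable $H$-freeness it is zero.

Suppose now that $\sQ_i$ is nef on the rational curves through $x_i$.
These curves are then stably free in $F_i$.
By Lemma~\ref{lem:stably_free} and Proposition~\ref{prop:foliation}, $\sQ_i$ has degree zero on them, so it is trivial on them.
By \eqref{eq:K}, $\sK_{i+1}$ is trivial on the rational curves through $x_{i+1}$.
Its quotient $\sQ_{i+1}$ is then nef on them.
This proves the claim by induction.

Let $m$ be the least integer with $\sQ_m=0$, so that $F_m$ is SRC.
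Suppose that $m>0$.
Then $\sK_m$ has positive rank, and it is trivial by the claim and Proposition~\ref{prop:trivial}.
The space $H^0(\sK_m)$ is a nonzero finite-dimensional restricted Lie algebra over $k$.
It therefore contains some $\xi\ne0$ with $\xi^p=\xi$ or $\xi^p=0$ (see \cite[Section~3.2]{KW23}).
As a section of a trivial subbundle of $T_{F_m}$, the vector field $\xi$ vanishes nowhere.
This contradicts Theorem~\ref{thm:known}(3).
So $m=0$ and $F$ is SRC.
Proposition~\ref{prop:trivial} now shows that $N$ is trivial.

(3) By (2) and Theorem~\ref{thm:known}(2), we have $H^1(F,N)=0$.
Thus the Hilbert scheme of $X$ is smooth at $[F]$.
Let $M$ be its irreducible component through this point, $\sF\to M$ the universal family, and $\nu\colon\sF\to X$ the evaluation map.
Since $H^0(N)\otimes\cO_F\simeq N$, the map $\nu$ is \'etale along $F$.

The members near $[F]$ are smooth, and they contain very free $H$-curves if $\dim F>0$.
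By specialization, any two points of any member $F^*$ are joined by a chain of $H$-curves.
If $F^*$ meets $F$, then its support is contained in $F$ by (1), and equals $F$ for dimension reasons.
Since the Hilbert polynomials agree, $F^*=F$.

So over each point of $F$ the proper map $\nu$ has only one point, at which it is \'etale.
Hence $\nu$ is an isomorphism over an open neighborhood $X'$ of $F$.
Let $M^0\subset M^{\sm}$ be the open set of smooth SRC members contained in $X'$, and let $X^0$ be their union.

(4) Keep the notation of (3), and let $y\in X$.
The map $\nu$ is proper and dominant, so some member $F^*$ contains $y$.
By (1) applied at $y$, its support lies in $\Phi(y)$.
Hence $\dim\Phi(x)\le\dim\Phi(y)$, and equality holds by symmetry.
So $\Phi(y)=F^*_{\mathrm{red}}$, and the Hilbert polynomial of $\Phi(y)$ is eventually at most that of $\Phi(x)$.
By symmetry again the polynomials are equal, and $F^*=\Phi(y)$.

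Thus the members of $\sF\to M$ are exactly the free classes.
Applying the proof of (3) to each of them, we see that $M$ is smooth and $\nu$ is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:base}
Let $\varphi\colon X^0\to M^0$ be as in Theorem~\ref{thm:local}(2), and let $\overline M$ be a projective compactification of a neighborhood of $\varphi(x)$.
Then no rational curve of $\overline M$ passes through $\varphi(x)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:dJS}, such a curve would lift to a rational curve on $X$.
Since $\varphi$ is proper, the lift would meet the fiber through $x$, without being contained in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Theorem~\ref{thm:H} with $H=0$ shows that (1) implies (2).

Assume (2). Let $F$ be the fiber through $x$ and $f$ a rational curve through $x$, so that $f$ lies in $F$.
The normal bundle of $F$ is trivial.
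Hence a nonzero homomorphism $f^*T_X\to\cO(-1)$ is nonzero on $T_{f(t)}F$ for some $t$.
This space is spanned by the derivatives of very free curves of $F$, and these curves are free in $X$.
So $f$ is stably free.

Finally, a uniruled projective variety has a rational curve through each of its points.
By Lemma~\ref{lem:base}, $M^0$ is not uniruled.
Since the fibers of $\varphi$ are RCC, it is the MRCC fibration.
\end{proof}

\section{Contractions of unsplit families}\label{sect:contractions}
This section proves Theorem~\ref{thm:contraction}. We assume that
\begin{itemize}
\item $X$ is smooth and projective of dimension $n$, and $\sM_1,\dots,\sM_l$ are unsplit families of free rational curves, of classes $\beta_1,\dots,\beta_l$.
\end{itemize}
The universal $\bP^1$-fibrations $\sU_i\to\sM_i$ have smooth projective evaluation maps $\sU_i\to X$ \cite[II.2.15, II.3.5.3]{Kol96}.
For $I\subset\{1,\dots,l\}$, an \emph{$I$-class} is an equivalence class for the relation generated by the members of the $\sM_i$ with $i\in I$.

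We first construct a nef divisor to which Theorem~\ref{thm:H} can be applied.
Equidimensionality is proved as in \cite[Theorem~2.2]{Kan22}.
The use of divisors swept out by classes goes back to \cite{BCD07}.

\begin{lemma}[Supporting divisors]\label{lem:support}
The $I$-classes are irreducible closed subsets of the same dimension.
There is a nef divisor $H_I$ such that the following are equivalent for an irreducible curve $C\subset X$:
\begin{enumerate}
\item $H_I\cdot C=0$;
\item $C$ lies in an $I$-class;
\item $[C]$ lies in the linear span of the $\beta_i$ with $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=\coprod_{i\in I}\sU_i\times_{\sM_i}\sU_i$, and let $L^m=L\times_X\dots\times_XL$ be the space of chains of length $m\geq0$.
The two end point maps $\epsilon_0,\epsilon_1\colon L^m\to X$ are smooth and projective.
Let $e$ be the largest dimension of $\epsilon_1(Z')$, over all $m$ and all connected components $Z'$ of fibers of $\epsilon_0$.
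Let $Z$ be a connected component of some $L^m$ in which it is attained.

The dimension of $\epsilon_1(Z')$ is determined by intersection numbers on $Z'$.
By Stein factorization, it is thus equal to $e$ for every component $Z'$ of every fiber of the surjective map $\epsilon_0|_Z$.
Each component of $Z'\times_XL$ has an image which contains $\epsilon_1(Z')$, and so equals $\epsilon_1(Z')$ by maximality.
Hence $\epsilon_1(Z')$ is an entire $I$-class.
This proves the first assertion.
It also shows that $R=(\epsilon_0,\epsilon_1)(Z)\subset X\times X$ is the graph of the equivalence relation, and is irreducible of dimension $n+e$.

Take an ample divisor $A$ and put
\[
H_I=\pr_{2*}\bigl(\pr_1^*A^{e+1}\cdot[R]\bigr).
\]
The intersection $R\cap(X\times C)$ has the expected dimension $e+1$.
So $H_I\cdot C\geq0$, with equality exactly when the union of the $I$-classes meeting $C$ has dimension $e$.
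The latter means that $C$ lies in one class.
Thus $H_I$ is nef and (1) is equivalent to (2).
Lemma~\ref{lem:limits} shows that (2) implies (3).
Since $H_I\cdot\beta_i=0$ for $i\in I$, (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
Put $I=\{1,\dots,l\}$ and $H=H_I$.
Every $H$-curve lies in an $I$-class, and the members of the $\sM_i$ are free $H$-curves.
So the $I$-classes are the free classes.
Let $\Phi$ be one of them, with normal bundle $N$, and let $\sQ=T_\Phi/\sD$ be as in Proposition~\ref{prop:foliation}.

Both $N$ and $\sQ$ are trivial on the members of the $\sM_i$ which lie in $\Phi$.
The pullback of such a bundle to the universal family of these members descends to their parameter space.
Consequently its pullbacks by the two end point maps of a space of chains are isomorphic.
In particular, it becomes trivial under a proper surjection $\epsilon_1\colon Z'\to\Phi$ as in the proof of Lemma~\ref{lem:support}.
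So $N$, $\sQ$ and their duals are nef, and they are trivial on \emph{every} rational curve $f$ of $\Phi$.

It follows that the free curves of $\Phi$ are free $H$-curves of $X$, and that $f^*T_X/f^*\sD$ is trivial.
Hence $f$ is stably $H$-free.
By Theorem~\ref{thm:H}, there is a smooth contraction $\varphi\colon X\to Y$ whose fibers are the $I$-classes, and these are SRC.

Let $\Lambda$ be the span of the $\beta_i$, and choose a basis $(\beta_j)_{j\in J}$ of it with $J\subset I$.
By Lemma~\ref{lem:support}, the nef divisor $H_{J\setminus\{j\}}$ is positive on $\beta_j$ and zero on the other basis vectors.
So the coordinates of any class in $\cNE(X)\cap\Lambda$ are nonnegative, and
\[
\NE(X/Y)=\cNE(X)\cap\Lambda=\sum_{j\in J}\bR_{\geq0}\,\beta_j.
\]
A line bundle orthogonal to $\Lambda$ is trivial on the fibers by Theorem~\ref{thm:known}(2), so it comes from $Y$.
Therefore $\Lambda$ is the kernel of $\varphi_*\colon N_1(X)\to N_1(Y)$, and the cone above is an extremal face.
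Finally, $-K_X\cdot\beta_j\geq2$ by freeness.
By Kleiman's criterion $-K_X$ is $\varphi$-ample, so the fibers are Fano.
\end{proof}

\section{The global decomposition}\label{sect:decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
(1) Suppose that all rational curves are stably free.
Theorem~\ref{thm:H} with $H=0$ gives a smooth contraction $\varphi\colon X\to M$ with SRC fibers which contracts all of them.
By Lemma~\ref{lem:base}, $M$ contains no rational curve.
The converse is Theorem~\ref{thm:local} applied at each point.

(2) An indecomposable rational curve is birational onto its image, and it cannot degenerate to a reducible or nonreduced cycle.
So it belongs to an unsplit family.
All members of this family have the same class, and are therefore free.

By induction on the degree, the class of every rational curve is a sum of classes of indecomposable ones.
Thus we can choose finitely many unsplit families of free curves whose classes form a basis of the span of all rational curves.
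(The same choice is made over $\bC$ in \cite{JL}.)
The contraction $\varphi\colon X\to M$ given by Theorem~\ref{thm:contraction} then contracts every rational curve.
Its fibers are SRC Fano varieties, $\NE(X/M)$ is simplicial, and $M$ has no rational curve by Lemma~\ref{lem:base}.
For the faces of $\NE(X/M)$, apply Theorem~\ref{thm:contraction} to subsets of the chosen families.
\end{proof}

\begin{remark}[Nef tangent bundles]\label{rem:nef}
Suppose that $T_X$ is nef, so that Theorem~\ref{thm:global}(2) applies.
The tangent bundle of a fiber is the kernel of a surjection from a nef bundle onto a trivial one, so it is nef \cite[Proposition~2.1]{KW23}.
The bundle $T_M$ is nef because $\varphi^*T_M$ is a quotient of $T_X$.
Since $M$ has no rational curve, $K_M$ is nef by bend and break.
Hence $T_M$ is numerically flat, and we recover Theorem~\ref{thm:KW}.
\end{remark}

\end{document}
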